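# Latched Peccei-Quinn Relaxion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relaxation mechanism usually requires a Higgs-dependent barrier to balance the slope of the relaxion potential. With a barrier from the QCD anomaly and a classically rolling relaxion, this limits the cutoff scale to $2\times10^7$ GeV, and the known solution of the strong CP problem at that scale needs couplings to the inflaton. We remove both restrictions. In our model the QCD potential only displaces a third axion, which sets the height of a Higgs-independent barrier. The slow-roll equations have an exact first integral, which implies that the rolling relaxion exerts no net force on this field. The QCD potential can then stop a relaxion whose slope is nearly $10^9$ times too steep for it. With a time-independent potential and no new states at the weak scale, the cutoff reaches $3\times10^8$ GeV. The strong CP phase vanishes, and the QCD axion can be the dark matter. With a non-QCD trigger the same mechanism reaches $8\times10^9$ GeV.

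## 1 Introduction

The Higgs mass in the Standard Model (SM) is sensitive to the highest scales of the theory, yet no new physics that would protect it has appeared at the LHC. Cosmological relaxation [1] explains its smallness dynamically. An axion-like field $\phi$ scans the Higgs mass during inflation and is stopped soon after electroweak symmetry breaking.

The most economical source of the stopping force is the QCD anomaly, but it leaves a strong CP phase of order unity. Reducing the slope after inflation cures this only for a low cutoff scale $M$ [1]. Jeong and Shin [2] reached $M\simeq2\times10^7$ GeV by adding a QCD axion [3], together with hidden barriers that the inflaton switches on and off. Other proposals use copies of the SM [4], or give up classical rolling and accept eternal inflation [5,6]. A non-QCD barrier can be combined with a Nelson-Barr sector [7,8], and allows $M$ up to $(2\text{–}4)\times10^9$ GeV [6,9]. These are the highest cutoff scales we know of for classical rolling. They all follow from the requirement that the Higgs-dependent barrier balance the slope.

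In this paper we show that the Higgs-dependent potential need not supply the stopping force. We introduce a slow axion $s$, the latch, which controls the amplitude of a much larger barrier. While the relaxion rolls, the force of this barrier on $s$ averages to zero, so the small QCD potential can move $s$. When $s$ passes a critical value the relaxion stops, and the barrier then pulls $s$ into a deep minimum. QCD is no longer needed to hold the relaxion, and the QCD axion cancels the strong CP phase.

Several ingredients come from earlier work. Handing the relaxion from QCD to another barrier, so as to free a QCD axion, is the idea of Ref. [2]. A barrier amplitude controlled by a second field appears in the double scanner [9], where the Higgs-dependent term still balances the slope. Higgs-independent barriers are used in Ref. [10], where particle production stops the relaxion. The new elements here are the latch and the conservation law that lets it act as an amplifier.

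Section 2 recalls the origin of the bound on the cutoff. In Section 3 we present the model and analyze its slow-roll dynamics exactly. Section 4 adds inertia and de Sitter fluctuations, and derives the new bound and the late-time cosmology. A non-QCD trigger is treated in Section 5, and we conclude in Section 6.

## 2 Slope Bound on Cosmological Relaxation

The relaxion and the Higgs field $h$ have the potential

$$
V=V_0(\phi)+\tfrac12m_h^2(\phi)h^2+\tfrac14\lambda h^4+V_{\rm br},\qquad
V_0=-c_1M^4\frac{\phi}{F}+\cdots,\qquad
m_h^2=M^2\Big(k_0-\frac{\phi}{F}+\cdots\Big).
\tag{2.1}
$$

We denote the slope by $g=c_1M^4/F$, and take $c_1=1$ in numerical values. The observed mass parameter is $m_h^2=-\mu_h^2$ with $\mu_h=88$ GeV, for which $h=v=246$ GeV.

As in Refs. [1,2,9], we require that the relaxion energy be subdominant and that classical rolling dominate over quantum jumps:

$$
\frac{\sqrt{c_1}\,M^2}{M_{Pl}}<H_i<g^{1/3}.
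\tag{2.2}
$$

Here $H_i$ is the Hubble scale during inflation and $M_{Pl}=2.4\times10^{18}$ GeV. The numbers of $e$-folds needed for the whole scan, and for $m_h^2$ to change by $\mu_h^2$, are

$$
N_e=\frac{3H_i^2F}{g},\qquad N_v=\frac{\mu_h^2}{M^2}\,N_e .
\tag{2.3}
$$

Eq. (2.2) implies $N_e<3M_{Pl}^2/H_i^2$. This lies below the value $2\pi^2M_{Pl}^2/3H_i^2$ beyond which slow-roll inflation must be eternal [11].

A barrier $\mu_{\rm br}^4(h)\cos(\phi/f)$ stops the relaxion when

$$
gf\simeq\mu_{\rm br}^4(v).
\tag{2.4}
$$

Together with Eq. (2.2) and $f\gtrsim M$, this gives

$$
M\lesssim\left(\mu_{\rm br}^4M_{Pl}^3\right)^{1/7}.
\tag{2.5}
$$

The bound is $2\times10^7$ GeV for QCD [2] and $2\times10^9$ GeV for $\mu_{\rm br}=v$ [9]. For the extreme value $\mu_{\rm br}=\sqrt{4\pi}\,v$, Ref. [6] finds $4\times10^9$ GeV. We will keep Eq. (2.2) and $f\gtrsim M$, and dispense with Eq. (2.4).

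## 3 Latched Peccei-Quinn Relaxion

The model contains three canonically normalized axions: the relaxion $\phi$, the latch $s$ and the QCD axion $a$. In terms of the angles $x=\phi/f$, $y=s/f_s$ and $\alpha=a/f_a$, the barrier potential is

$$
V_{\rm br}=U(\theta,h)-B\sin y\cos x-W\cos y,\qquad
\theta=\alpha+y+\frac{x}{n}.
\tag{3.1}
$$

The constants $B$ and $W$ depend neither on the Higgs field nor on the inflaton. The relaxion couples to gluons with decay constant $f_1=nf$, where $f\ll f_1\ll F$. Such a hierarchy can come from the clockwork chain that is already needed for $F\gg f$ [12].

The first term is the QCD vacuum energy. At leading order in chiral perturbation theory it is [13]

$$
U=-\Sigma\sqrt{m_u^2+m_d^2+2m_um_d\cos\theta},
\tag{3.2}
$$

where $\Sigma$ is the quark condensate. With $z=m_u/m_d\simeq0.48$, its derivative $U'=\partial_\theta U$ has the parametric form

$$
U'=\tau(h)\sin\vartheta,\qquad \theta=\vartheta+\arcsin(z\sin\vartheta),\qquad \tau=m_u\Sigma .
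\tag{3.3}
$$

The maximal torque $\tau$ is negligible for $m_h^2>0$ and grows with $h$, roughly linearly. From the topological susceptibility $\chi=(75.5\ {\rm MeV})^4$ [13], one has $\tau(v)=(1+z)\chi=4.8\times10^{-5}\ {\rm GeV}^4$.

Let us define

$$
E=gf,\qquad \kappa=\frac{B}{E},\qquad \epsilon=\frac{f^2}{f_s^2},\qquad \sin y_c=\frac1\kappa ,
\tag{3.4}
$$

and assume $\kappa>1$ and $\epsilon\kappa^2<1/4$. We are interested in $W\sim\tau(v)\ll E$. With the time variable $t=EN/(3H_i^2f^2)$, where $N$ counts $e$-folds, the slow-roll equations are

$$
\dot x=1-\kappa\sin y\sin x,\qquad
\dot y=\epsilon\,(\kappa\cos y\cos x+j),\qquad
j=-\frac{W\sin y+U'}{E}.
\tag{3.5}
$$

The QCD axion obeys $3H_i^2f_a^2\,d\alpha/dN=-U'$. In $\dot x$ we have dropped the term $U'/nE$ and the change of $g$ over one period. For the parameters of Section 4 these are of order $10^{-23}$ and $10^{-29}$, whereas $j\sim10^{-9}$.

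The barrier acts on the latch with a torque about $10^9$ times larger than that of QCD. Even a high-order correction to its average could therefore ruin the mechanism. No such correction arises from Eq. (3.5). For $|y|<\pi/2$ define

$$
\rho(y)=(\cos y)^{-1-1/\epsilon},\qquad G(y)=\int_0^y\rho(y')\,dy',\qquad
J=G(y)-\epsilon\kappa\,\rho(y)\cos y\,\sin x .
\tag{3.6}
$$

Differentiation gives $\partial_yJ=\rho\,\dot x$ and $\partial_xJ=-\epsilon\kappa\rho\cos y\cos x$. The terms proportional to $\kappa\cos x$ thus cancel in $\dot J$, leaving

$$
\dot J=\epsilon\,\rho(y)\,j\,\dot x .
\tag{3.7}
$$

Hence $J$ is exactly conserved for $j=0$. As long as the relaxion moves forward, $J$ changes with the sign of the small torque $j$, however large $B$ is. Related behavior is known in overdamped Josephson arrays, whose equations are reversible in spite of dissipation [14].

Consider first the strip $|y|<y_c$. There $\dot x>0$, and $J$ increases with $y$. On the upper edge $J$ is smallest at $x=\pi/2$, where it equals

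$$
J_c=-\epsilon\kappa+\int_0^{y_c}\rho\,(1-\kappa\sin y)\,dy\ \ge\ \frac1{2\kappa}-\epsilon\kappa\ >\ \epsilon\kappa .
\tag{3.8}
$$

Here we used $\rho\ge1$ and $\sin y\le y$. Since $J$ is odd under $(x,y)\to(x+\pi,-y)$, one has $J\le-J_c$ on the lower edge. Every level set with $|J|<J_c$ is therefore a periodic curve $y(x)$ inside the strip. We call the union of these curves the running region. For $j=0$ the relaxion rolls through it indefinitely, and the latch does not drift.

A trajectory in the strip with $J>J_c$ behaves differently. It cannot cross $x=\pi/2$ (mod $2\pi$) there, because $J\le J_c$ on that segment. It must leave through $y=y_c$, and for $j=0$ this requires $\cos x\ge0$. It then enters the rectangle $|x|<\pi/2$, $y_c<y<\pi/2$. The flow points inward on both sides $x=\pm\pi/2$, and $\dot y>0$ inside. The trajectory thus ends at the minimum

$$
y=\frac\pi2,\qquad \sin x=\frac1\kappa,\qquad
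m_\phi^2f^2=m_s^2f_s^2=E\sqrt{\kappa^2-1}.
\tag{3.9}
$$

This is the latched state. There is a mirror state for $J<-J_c$. The minimum and the saddle point $(\pi/2,y_c)$ are both nondegenerate, so a nonzero $j$ displaces them only by $O(j)$.

We now show that the relaxion does not stop too early. The curve $J=J_c$ has its lowest point $y_-$ at $x=-\pi/2$, and $y_->0$ by Eq. (3.8). Suppose that

$$
\tau(h)<W\sin y_- .
\tag{3.10}
$$

Then $j<0$ on the level sets just below $J_c$, and $j>0$ on those just above $-J_c$, for any $\theta$. By Eq. (3.7), the trajectory cannot leave the running region.

For small $\epsilon\kappa^2$, integration by parts gives $G=\epsilon\rho\cot y\,(1+\epsilon\cot^2y+\cdots)$. It follows that $J_c\simeq\epsilon^2\rho(y_c)\cot^3y_c$, and

$$
y_c-y_-\simeq\epsilon\cot y_c\,\ln\frac{2\tan^2y_c}{\epsilon}.
\tag{3.11}
$$

The right-hand side of Eq. (3.10) is thus only slightly below

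$$
\tau_*\equiv\frac W\kappa .
\tag{3.12}
$$

Conversely, a torque above $\tau_*$ stops the relaxion. Suppose that $|U'|\ge\tau_1>\tau_*$ with a fixed sign, which by symmetry we take to be negative. Then $j\ge j_0\equiv(\tau_1-\tau_*)/E$ throughout the strip. Define the mean position $Y$ of the latch by $G(Y)=J$, so that

$$
\frac{dY}{dx}=\epsilon\,j\,\frac{\rho(y)}{\rho(Y)}>0 .
\tag{3.13}
$$

By Eq. (3.6), $y-Y$ has the sign of $\sin x$. In any period in which $Y$ keeps its sign, one therefore has $|y|\ge|Y|$, and so $\rho(y)\ge\rho(Y)$, over half of the period. Hence $Y$ grows by at least $\pi\epsilon j_0$ per period. Since $|Y|<y_c$ in the running region, the trajectory leaves that region within

$$
\Delta x=\frac{4y_c}{\epsilon j_0}+4\pi ,
\tag{3.14}
$$

and then latches.

It remains to check that QCD supplies such a torque for long enough, whatever the initial value of the QCD axion. This is the purpose of the term $x/n$ in $\theta$. The relevant time scales, in $e$-folds, are

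$$
N_s=\frac{3H_i^2f_s^2}{\tau_*},\qquad
N_\theta=\frac{3H_i^2f_1}{g},\qquad
N_a=\frac{3H_i^2f_a^2}{\chi}.
\tag{3.15}
$$

They describe the response of the latch, the advance of $x/n$ by one radian, and the response of the QCD axion. We require

$$
N_s\ll N_\theta\ll N_v,\ N_a .
\tag{3.16}
$$

The QCD axion is then too slow to follow the relaxion. The angle $\theta$ passes through all values many times while $h$ grows to $v$.

By Eq. (3.3), $U'\ge\tau_1$ on an interval of width $\Delta\theta=2\arccos(\tau_1/\tau)$. While $\theta$ crosses this interval, both $\alpha$ and $Y$ decrease. The relaxion must therefore advance by at least $n\Delta\theta$, up to a correction to $\Delta\theta$ of the order of Eq. (3.11). Using $n\epsilon\tau_*/E=N_\theta/N_s$, and neglecting $4\pi\ll n$, this distance exceeds Eq. (3.14) if

$$
\frac{N_\theta}{N_s}>\frac{4y_c}{\Delta\theta}\,\frac{\tau_*}{\tau_1-\tau_*}.
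\tag{3.17}
$$

For $\kappa=2$, $\tau=1.2\tau_*$ and $\tau_1=1.1\tau_*$, one has $\Delta\theta=0.82$, and $N_\theta>30N_s$ suffices. A complete sweep takes $\Delta\phi\le(2\pi+\Delta\theta+2y_c)f_1<9f_1$. It changes $m_h^2$ by less than $9(N_\theta/N_v)\mu_h^2$.

To summarize, the relaxion keeps rolling while $\tau<W\sin y_-$, and it latches within one sweep once $\tau$ is moderately above $\tau_*$. The electroweak scale is selected by

$$
\tau(v)\simeq\frac{W}{B}\,gf .
\tag{3.18}
$$

This replaces Eq. (2.4), and allows a slope that is larger by the factor $B/W$.

The latch must start in the running region. For $\kappa=2$ this is about one sixth of all initial angles. The restriction disappears if $V_0$ is steep enough at the start of the scan that $\kappa<1$. No latched state exists then, and $y$ relaxes to zero before $\kappa$ exceeds unity.

## 4 Cutoff Scale and Cosmology

The amplification is limited by two effects that break the conservation of $J$: the inertia of the relaxion and the de Sitter fluctuations. Their energy scales are

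$$
K=\frac{g^2}{9H_i^2},\qquad D=\frac{3H_i^4}{8\pi^2}.
\tag{4.1}
$$

Both are far below $E$, so we work to first order in $K/E$ and $D/E$. Since Eq. (3.7) excludes any drift at zeroth order, we may compute these terms at fixed $y$, with a relative error that vanishes as $\epsilon\kappa^2\to0$.

Let $\beta=\kappa\sin y$, $w=\sqrt{1-\beta^2}$ and $u(x)=1-\beta\sin x$. Inertia changes the relaxion equation to $(K/E)\ddot x+\dot x=u$, which gives $\dot x=u-(K/E)uu'$. Fluctuations add a term $-(D/E)\partial_xP$ to the Fokker-Planck current [15]. The stationary distribution of $x$ is then

$$
P(x)=\frac{w}{2\pi u}\left[1+\frac KE\,u'-\frac DE\,\frac{u'}{u^2}\right].
\tag{4.2}
$$

The mean torque on the latch is $B\cos y\,\langle\cos x\rangle$. It follows from the integrals

$$
\int_0^{2\pi}\frac{\cos x}{u}\,dx=0,\qquad
\int_0^{2\pi}\frac{\cos^2x}{u}\,dx=\frac{2\pi}{1+w},\qquad
\int_0^{2\pi}\frac{\cos^2x}{u^3}\,dx=\frac{\pi}{w^3}.
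\tag{4.3}
$$

The mean position of the latch thus obeys

$$
3H_i^2f_s^2\,\frac{dY}{dN}=-W\sin Y-U'-\kappa\cos Y\left[K\,\frac{\beta w}{1+w}-D\,\frac{\beta}{2w^2}\right]+{\rm noise}.
\tag{4.4}
$$

The noise is that of $s$ itself, with effective temperature $D$. The inertial term is restoring and never exceeds about $0.3\kappa K$. The last term in the bracket pushes the latch outward, and derives from the potential $(D/4)\ln w^2$. The results of Section 3 therefore survive if $\kappa K$ and $\kappa D$ are small compared with $\tau_*$.

The strongest constraint is that fluctuations must not close the latch during the long scan at $m_h^2>0$. To be conservative, we count a trajectory as latched once $|\beta|$ reaches $0.95$. The Kramers rate per $e$-fold for reaching this boundary is

$$
\Gamma\simeq\frac{2}{N_s}\sqrt{\frac{W}{2\pi D}}\;e^{-\Delta V/D},\qquad
\Delta V\simeq\frac{\tau_*}{2\kappa}.
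\tag{4.5}
$$

For $\Gamma N_e\ll1$ one needs $\Delta V/D\gtrsim50$ at the highest cutoff scales. This gives

$$
H_i\lesssim50\ {\rm MeV}\left(\frac2\kappa\right)^{1/4}.
\tag{4.6}
$$

Such a Hubble scale is well below the confinement scale, so Eq. (3.2) applies. The upper limits on the slope are now

$$
\kappa K\ll\tau_*,\qquad
\frac{N_s}{N_v}=\frac{g^2f_s^2}{c_1\tau_*\mu_h^2M^2}\ll1 .
\tag{4.7}
$$

Both can be met with $g>H_i^3$ up to the limit (4.6). Eq. (2.2) then leads to our main result,

$$
M\lesssim3.5\times10^8\ {\rm GeV}\;c_1^{-1/4}\left(\frac2\kappa\right)^{1/8}.
\tag{4.8}
$$

This is within a factor of about two of the ceiling $\sqrt{\Lambda_{\rm QCD}M_{Pl}}$, which follows from Eq. (2.2) whenever QCD is required to confine during inflation. The weak dependence on $\kappa$ shows that no close coincidence between $B$ and $gf$ is needed.

As an explicit example, take

$$
\begin{gathered}
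M=f=3\times10^8\ {\rm GeV},\quad H_i=40\ {\rm MeV},\quad g=10^{-4}\ {\rm GeV}^3,\\
f_s=10^{10}\ {\rm GeV},\quad f_a=10^{14}\ {\rm GeV},\quad f_1=2\times10^{22}\ {\rm GeV},\\
B=6\times10^4\ {\rm GeV}^4,\quad W=10^{-4}\ {\rm GeV}^4 .
\end{gathered}
\tag{4.9}
$$

Then $\kappa=2$, $\tau_*=5\times10^{-5}\ {\rm GeV}^4$ and $E/\tau_*=6\times10^8$. The conditions are satisfied as follows.

| Quantity | Value | Requirement |
|---|---|---|
| $M^2/(H_iM_{Pl})$ | $0.9$ | $<1$ |
| $H_i^3/g$ | $0.64$ | $<1$ |
| $\epsilon\kappa^2$ | $3.6\times10^{-3}$ | $\ll1$ |
| $0.3\kappa K/\tau_*$ | $8\times10^{-3}$ | $\ll1$ |
| $\Delta V/D$ | $122$ | $\gtrsim50$ |
| $N_\theta/N_s$ | $100$ | $>30$ |
| $9N_\theta/N_v$ | $0.03$ | $\ll1$ |
| $N_\theta/N_a$ | $7\times10^{-7}$ | $\ll1$ |

Without fluctuations, the relaxion latches between $\tau=0.98\tau_*$ and the first sweep after $\tau=1.2\tau_*$. Fluctuations modify this in three ways, none of which spoils the selection.

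- The probability of latching at $m_h^2>0$ is $\Gamma N_e\sim10^{-34}$. The exponent leaves room for the moderate change of $H_i$ during the scan.
- For $\tau<\tau_*/2$, the worst case is a constant torque $\tau_*/2$. It lowers $\Delta V/D$ to $28$, and the probability of latching at this stage is below $10^{-5}$.
- At $\tau=1.2\tau_*$, Eq. (4.4) gives a drift of $Y$ greater than $7$ during one passage through $\Delta\theta$. The random walk is about $0.6$, and the distance to be covered is at most $2y_c\simeq1$. Fluctuations therefore do not prevent latching.

The Higgs vacuum expectation value is thus fixed to within a factor of about two. Escape from the latched state requires climbing a barrier of $0.68E\sim10^{11}D$, and is negligible.

The example has $F=8\times10^{37}$ GeV and $N_e=4\times10^{39}$. The model of Ref. [2] needs $F\sim3\times10^{40}$ GeV and $N_e\gtrsim10^{44}$ at its maximal cutoff. The fifteen times higher cutoff thus comes with a shorter field excursion and less inflation.

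Let us check that the form of Eq. (3.1) is technically natural. The $B$ and $W$ terms can arise from the soft operators ${\rm Re}\,\Phi\,{\rm Im}\,S$ and ${\rm Re}\,S$, where $\Phi\propto e^{ix}$ and $S\propto e^{iy}$. They respect the two symmetries

$$
Z_2:\ (x,y)\to(x+\pi,-y),\qquad Z_2':\ x\to-x .
\tag{4.10}
$$

The shift $(x,y)\to(x+\pi,y+\pi)$ preserves $B$ but reverses $W$, so $W\ll B$ is stable. Higher harmonics such as $\cos2x$ appear only at order $B^2/M^4\sim10^{-24}\ {\rm GeV}^4$. Nonperturbative QCD effects depend only on $\theta$, and are included in $U$.

The operators that could give the latch a large mean torque are $\delta B\cos y\sin x$ and the kinetic mixing $\zeta\,\partial_\mu\phi\,\partial^\mu s$. They are harmless if

$$
\frac{\delta B}{B}\ll\frac{\tau_*}{\kappa B}\simeq4\times10^{-10},\qquad
\zeta\ll\frac{\tau_*}{gf_s}=5\times10^{-11}.
\tag{4.11}
$$

Both operators are odd under $Z_2$ and under $Z_2'$. To generate them one needs the gluon coupling of $s$, together with a coupling of $\phi$ suppressed by $f_1$ or $F$. Power counting then gives $\delta B/B,\ \zeta\lesssim M^2/(f_sf_1)\simeq5\times10^{-16}$, even without loop factors. Finally, latching shifts $m_h^2$ by at most about $B/M^2\sim10^{-12}\ {\rm GeV}^2$.

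We turn to the evolution after latching. The fields $\phi$ and $s$ are now held by the $B$ term. The QCD axion enters the potential only through $U(\theta)$, so its minimum is at

$$
\theta=0 .
\tag{4.12}
$$

The slope of $V_0$ induces no strong CP phase. As usual, we assume that the Peccei-Quinn symmetry is of sufficient quality.

If inflation continues for more than $N_a\simeq10^{30}$ $e$-folds, a tiny fraction of $N_e$, the QCD axion reaches its equilibrium distribution [16]. The typical misalignment angle is $\theta_{\rm ini}=\sqrt{D/\chi}\simeq0.055$. The relic abundance is $\Omega_ah^2=k_a(f_a/10^{12}\,{\rm GeV})^{1.19}\theta_{\rm ini}^2$ with $k_a\simeq0.1$–$1$, as quoted in Ref. [2]. In our case

$$
\Omega_ah^2\simeq0.7\,k_a\left(\frac{f_a}{10^{14}\ {\rm GeV}}\right)^{1.19}\left(\frac{H_i}{40\ {\rm MeV}}\right)^4 .
\tag{4.13}
$$

Near the maximal cutoff, the observed dark matter thus corresponds to $f_a\sim10^{14}$ GeV and $m_a\sim6\times10^{-8}$ eV.

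The other two axions have $m_\phi\simeq0.8$ keV and $m_s\simeq20$ eV. Their misalignment energy is only of order $D$, and their relic density from it is negligible. The barrier survives electroweak symmetry restoration, and thermal effects change the slope only by a fraction $T^2/M^2$.

The latch is produced thermally through its gluon coupling, with a decoupling temperature near $10^7$ GeV [17]. A fully thermalized latch would give $\Omega_sh^2\simeq0.02$. For $T_{\rm reh}\lesssim10^5$ GeV this drops below $10^{-3}$, so reheating far above the electroweak scale is allowed.

## 5 Non-QCD Trigger

The latch also improves models with a non-QCD barrier. Suppose that $s$ couples to the hidden gauge sector of Ref. [1] instead of to QCD, so that

$$
U=-\left(\Lambda_0^4+\Lambda_{\rm hid}^2h^2\right)\sin y ,\qquad \tau\equiv\Lambda_{\rm hid}^2v^2 .
\tag{5.1}
$$

We have chosen the phase for simplicity. The term $\Lambda_0^4$ comes from Higgs loops. As in Ref. [1], it must be subdominant, which requires new fermions near the weak scale. We take $\Lambda_0^4\le\tau/3$. No sweep is needed here, and an ordinary QCD axion can be added independently.

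Eq. (3.7) holds for any $j$, so the arguments of Section 3 carry over with

$$
Ej=(\Lambda_0^4+\Lambda_{\rm hid}^2h^2)\cos y-W\sin y .
\tag{5.2}
$$

The relaxion keeps rolling while $\Lambda_0^4+\Lambda_{\rm hid}^2h^2<W\tan y_-$, and it latches after this combination exceeds $W\tan y_c$. By Eq. (4.4), the latch lags behind its equilibrium position by less than about $N_s=3H_i^2f_s^2/\tau$ $e$-folds.

The strongest constraint is now $N_s\lesssim N_v$, that is, $g\lesssim\sqrt\tau\,\mu_hM/f_s$. Combining it with Eq. (2.2) gives

$$
M\lesssim10^{10}\ {\rm GeV}\left(\frac{\tau^{1/4}}{80\ {\rm GeV}}\right)^{1/3}\left(\frac{10M}{f_s}\right)^{1/6}.
\tag{5.3}
$$

An explicit example is

$$
M=f=\frac{f_s}{10}=8\times10^9\ {\rm GeV},\quad H_i=27\ {\rm GeV},\quad g=2\times10^4\ {\rm GeV}^3,\quad \tau=(80\ {\rm GeV})^4,\quad\kappa=2,
\tag{5.4}
$$

with $W\simeq\sqrt3\,(\Lambda_0^4+\tau)$. It satisfies Eq. (2.2), and has $\epsilon\kappa^2=0.04$, $N_s/N_v=0.13$ and $0.3\kappa K/\tau\simeq10^{-3}$. With the absorbing boundary at $Y=0.4$, the exponent for premature latching is $\Delta V/D>150$, while $\ln(N_e/N_s)\simeq39$. The shift of $m_h^2$ due to the motion of the latch is at most $2\Lambda_{\rm hid}^2\simeq0.17\mu_h^2$, so no tuning is introduced.

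For the same trigger strength, Eq. (2.5) gives only $9\times10^8$ GeV. The cutoff in Eq. (5.4) is also twice the bound of Ref. [6], which assumes a Higgs-dependent potential $10^4$ times larger. We have not studied the relic abundances in this version.

## 6 Conclusions

We have shown that the Higgs-dependent potential in cosmological relaxation can be much weaker than the barrier that stops the relaxion. A slow axion transmits its effect, and an exact first integral protects this axion from the back-reaction of the rolling relaxion.

With the QCD anomaly as the trigger, the cutoff scale rises from $2\times10^7$ GeV to $3\times10^8$ GeV under the same conditions on the inflationary energy and on classical rolling. No coupling to the inflaton is needed, the strong CP phase vanishes, and the QCD axion can be the dark matter. With a non-QCD trigger the cutoff reaches $8\times10^9$ GeV.

The model still needs a very large field range and a very long period of low-scale inflation. We have not constructed the inflaton sector or addressed the cosmological constant. In addition, our probabilities refer to the history of a comoving observer. Latched minima exist for other values of the Higgs mass, and a volume-weighted measure [18] can favor the rare regions that reach them. Whether a latch can be made insensitive to the choice of measure is an open question.
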